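\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\rDsg}{\mathsf D^{\mathsf{rel}}_{\mathsf{sg}}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
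\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\edim}{edim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Matrix factorizations for local complete intersection schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singularity category of a closed subscheme of a regular scheme is a homotopy category of matrix factorizations if and only if the subscheme is a local complete intersection. The theorems of Orlov and Burke--Walker give such a description for the zero scheme of a regular section of a vector bundle. We prove that such a section always exists on a larger ambient scheme, also for quasi-smooth derived schemes. An example shows that the embedding in a regular scheme cannot be omitted. Without it, local complete intersections are still characterized by a weak form of periodicity, and hence are preserved by equivalences of singularity categories.
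\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{singularity category} of a Noetherian scheme $Z$ is the Verdier quotient $\Dsg(Z)=\Db(Z)/\Perf(Z)$. For a hypersurface $Q/(f)$ in a regular local ring, work of Eisenbud \cite{Ei} and Buchweitz \cite{Bu} identifies it with the homotopy category of matrix factorizations of $f$. Burke and Walker found the analogue in higher codimension. If $Q$ is a regular ring of finite Krull dimension and $R=Q/(f_1,\dots,f_c)$ for a regular sequence, then by \cite[Theorem 1]{BW} there is an equivalence
\begin{equation}\label{eq:BW}
[MF(\bP^{c-1}_Q,\cO(1),\textstyle\sum_i f_iT_i)]\cong\Dsg(R).
\end{equation}
The category $[MF(X,\cL,W)]$ is defined for any section $W$ of a line bundle $\cL$ on a scheme $X$; see Section \ref{sec:setup}.

The proof of \eqref{eq:BW} rests on a theorem of Orlov \cite{Or}, and it applies whenever $Z$ is the zero scheme of a regular section of a vector bundle on a regular scheme. There are now graded, equivariant, differential graded and derived forms of Orlov's theorem; see \cite{Is,Sh,Hi,Pi,Ji}. Each describes a zero locus that is given in advance, and the same hypothesis appears in classification theorems in \cite{St,HLLP}. However, local equations need not assemble into a section. For instance, the normal bundle of a twisted cubic has degree $10$, while a vector bundle on a neighborhood of the curve in $\bP^3$ restricts to one of degree divisible by $3$. In the absence of a section, Arinkin and Gaitsgory \cite{AG} show in characteristic zero that the singularity category localizes over a projectivized space of singularities, but this does not give an equivalence like \eqref{eq:BW}.

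\begin{question}
For which schemes $Z$ is $\Dsg(Z)$ of the form $[MF(X,\cL,W)]$?
\end{question}

In this paper schemes are Noetherian and separated, and regular schemes have finite Krull dimension. A scheme is a \emph{local complete intersection} if each of its completed local rings is the quotient of a regular local ring by a regular sequence. We answer the question for all closed subschemes of regular schemes, and so for all quasi-projective schemes over a field or over $\mathbb Z$.

\begin{introthm}\label{thm1}
Let $Z$ be a closed subscheme of a regular scheme. The following are equivalent:
\begin{enumerate}
\item $Z$ is a local complete intersection;
\item $Z$ is the zero scheme of a regular section of a direct sum of line bundles on some regular scheme;
\item there are a regular scheme $X$, a regular section $W$ of a line bundle $\cL$ on $X$ with zero scheme $Y$, and equivalences of triangulated categories
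\[
[MF(X,\cL,W)]\xra{\ \cong\ }\Dsg(Y)\xla{\ \cong\ }\Dsg(Z);
\]
\item for some triple $(X,\cL,W)$, where $X$ has an ample family of line bundles, there is a triangulated functor $[MF(X,\cL,W)]\to\Dsg(Z)$ whose image generates $\Dsg(Z)$ as a thick subcategory.
\end{enumerate}
\end{introthm}

The implication (2)$\Rightarrow$(3) is the known result described above. What we add is (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1). The first of these is a special case of the following, which is proved in Section \ref{sec:equations} and needs no regularity.

\begin{introthm}\label{thm2}
Let $Z\into P$ be a regular immersion, where $P$ has an ample family of line bundles. There are a smooth morphism $S\to P$ and a regular section of a direct sum of line bundles on $S$ whose zero scheme maps isomorphically onto $Z$.
\end{introthm}

For affine $P$ this is elementary, since the conormal module is then a summand of a free module. In general we deform the equations of $Z$ on one open set at a time, and extend each deformation after multiplying its parameters by a high power of an equation for the boundary. Rescalings of this kind are familiar from approximation theorems such as Elkik's \cite{El}. To our knowledge Theorem \ref{thm2} is new even for projective varieties.

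Over a field the result can be put in the shape of \eqref{eq:BW}, with an explicit number of equations. For $z\in Z$ we call $c(z)=\edim\cO_{Z,z}-\dim\cO_{Z,z}$ the \emph{codimension} of $Z$ at $z$.

\begin{introthm}\label{thm3}
Let $Z$ be a singular quasi-projective local complete intersection over an infinite perfect field, and set
\[
r=\max\{\,c(z)+\dim\overline{\{z\}}\mid z\in\Sing Z\,\}.
\]
There are a smooth quasi-projective scheme $S$, a line bundle $\cN$ on $S$, and a regular section $(f_1,\dots,f_r)$ of $\cN^{\oplus r}$ with zero scheme $Z$. Hence
\[
[MF(S\times\bP^{r-1},\cN\boxtimes\cO(1),\textstyle\sum_i f_iT_i)]\cong\Dsg(Z).
\]
If $Z$ is projective and the characteristic is zero, $S$ may be chosen projective.
\end{introthm}

At least $c(z)$ equations are needed near $z$, so this $r$ is optimal when the singularities are isolated.

Section \ref{sec:converse} contains the implication (4)$\Rightarrow$(1), together with a sharp bound on $c(z)$ in terms of $(X,\cL)$. One would like (1) and (3) to be equivalent for every $Z$, with no embedding assumed. The bound shows that this is false.

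\begin{introthm}\label{thm4}
There is a one-dimensional Noetherian domain $R$ such that $Z=\Spec R$ is a local complete intersection but satisfies none of (2), (3), (4) in Theorem \ref{thm1}.
\end{introthm}

We do not know whether (3) holds for all complete intersection \emph{local} rings, which need not be quotients of regular rings by \cite{HJ}, or for local complete intersection varieties that embed in no regular scheme. A weak form of the two-periodicity of matrix factorizations does survive in all cases, and it is again a characterization.

\begin{introthm}\label{thm5}
A scheme $Z$ is a local complete intersection if and only if every nonzero Verdier quotient of $\Dsg(Z)$ has a nonzero object $M$ with $M\cong M[2]$. In particular, if $\Dsg(Z)\cong\Dsg(Z')$ or $\Db(Z)\cong\Db(Z')$ as triangulated categories, and $Z$ is a local complete intersection, then so is $Z'$.
\end{introthm}

Lank \cite{La} recently proved the last assertion for linear equivalences of bounded derived categories of proper schemes over a field. Like that proof, ours depends on Gulliksen's theorem on the growth of Betti numbers. The way we relate periodicity to growth follows the local arguments of Benson and Greenlees \cite{BG}. For characterizations by proxy smallness, which use the tensor product when $Z$ is not affine, see \cite{Po,BILP}.

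In Section \ref{sec:support} we use Theorem \ref{thm1} to remove the need for a given section from the realization theorem \cite[Theorem 5]{BW} and from Stevenson's classification of thick subcategories. Appendix \ref{appendix} proves Theorem \ref{thm2} and the equivalences of Theorem \ref{thm1} for quasi-smooth derived schemes. In particular, a quasi-smooth derived subscheme of a smooth variety has an algebraic global Kuranishi chart. This may be compared with work of Oh and Thomas \cite{OT}, who start from only a perfect obstruction theory and obtain a global chart that is in general not holomorphic.

\section{Matrix factorizations and zero schemes of sections}\label{sec:setup}

This section fixes notation and states the two equivalences that we take from the literature.

\subsection{Conventions}
A section of a vector bundle is \emph{regular} if its components form a regular sequence at every point of its zero scheme. A \emph{regular immersion} is a closed immersion whose ideal is generated by a regular sequence at every point of the subscheme. A closed subscheme of a regular scheme is a local complete intersection if and only if it is regularly immersed \cite[19.3.2]{EGA}.

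We write $\bV(\cE)=\Spec\Sym\cE^\vee$ for the total space of a vector bundle and identify the base with the zero section. Pullbacks of vector bundles are denoted by the same letter, so $\cE$ has a tautological section on $\bV(\cE)$.

For a section $g$ of a line bundle on $P$, let $P_g$ be the open set where $g$ does not vanish. We call a subgroup $\Lambda\subseteq\Pic P$ \emph{ample} if the sets $P_g$, for $g$ a section of a member of $\Lambda$, form a basis of the topology. Thus $P$ has an ample family of line bundles exactly when $\Pic P$ is ample. This holds if $P$ is regular \cite[II.2.2.7.1]{SGA6}. The pullback of an ample subgroup along a quasi-affine morphism is ample, and on a scheme with an ample family every coherent sheaf is a quotient of a vector bundle; see \cite[\S2.1]{TT}.

\subsection{Matrix factorizations}
Let $W$ be a section of a line bundle $\cL$ on $X$. We follow \cite[\S2.1]{BW}.

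\begin{defn}
A \emph{matrix factorization} of $(X,\cL,W)$ is a diagram of vector bundles
\[
\bE=(\cE_1\xra{e_1}\cE_0\xra{e_0}\cE_1\otimes\cL)
\]
with $e_0e_1=W$ and $(e_1\otimes1)e_0=W$. Maps of such diagrams, modulo homotopy, form a triangulated category in which $\bE[2]=\bE\otimes\cL$. We say $\bE$ is \emph{contractible at $x\in X$} if the identity of its stalk at $x$ is null-homotopic. The Verdier quotient by the objects that are contractible at every point is written $[MF(X,\cL,W)]$.
\end{defn}

The next result is \cite[Theorem 3.14]{PV}. For the present generality see \cite[Corollary 2.4 and Theorem 2.7]{EP}.

\begin{thm}\label{thm:coker}
If $X$ is regular and $W$ is a regular section with zero scheme $Y$, then $\bE\mapsto\coker e_1$ induces an equivalence $[MF(X,\cL,W)]\to\Dsg(Y)$.
\end{thm}

\begin{rem}
In \cite{EP} one divides instead by the absolutely acyclic objects. The theorem there shows that these are the objects whose cokernel is perfect on $Y$. By the case of a local ring, they are the objects that are contractible at every point.
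\end{rem}

\subsection{Reduction to a hypersurface}\label{ss:orlov}
Let $s$ be a regular section of a vector bundle $\cE$ of rank $r\geq1$ on $S$, with zero scheme $Z$. Put $X=\Proj\Sym\cE$ and $\cL=\cO_X(1)$. Let $W$ be the image of $s$ under $\cE\to\cL$, and let $Y$ be its zero scheme. There are natural maps
\[
Z\xla{\ p\ }X\times_SZ\xra{\ i\ }Y\xra{\ \rho\ }S,
\]
and we set $\Phi=i_*p^*$. For a regular immersion $Z\into P$, let $\rDsg(Z\into P)$ be the full subcategory of $\Dsg(Z)$ consisting of the complexes whose direct image on $P$ is perfect. The following is \cite[Theorem 2.1]{Or}, as extended in \cite[Theorem A.4]{BW}.

\begin{thm}\label{thm:orlov}
If $S$ has finite Krull dimension and an ample family of line bundles, then $\Phi$ induces an equivalence $\rDsg(Z\into S)\to\rDsg(Y\into X)$. For regular $S$ this is an equivalence $\Dsg(Z)\to\Dsg(Y)$.
\end{thm}

We also need the known description of the singular locus of $Y$; compare \cite{St}.

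\begin{lem}\label{lem:sing}
Assume $S$ is regular. Then $\rho(\Sing Y)\subseteq Z$. If $s=(f_1,\dots,f_r)$ near $z\in Z$, the fiber of $\Sing Y$ over $z$ is the linear subspace of $\bP^{r-1}_{k(z)}$ given by the kernel of
\[
(\bar f_1,\dots,\bar f_r)\colon k(z)^r\to\fm_{S,z}/\fm_{S,z}^2.
\]
This kernel has dimension $c(z)$.
\end{lem}

\begin{proof}
The map $\rho$ is smooth over $S\smallsetminus Z$. Let $y\in Y$ lie over $z\in Z$. The map $\cO_{S,z}\to\cO_{X,y}$ is flat with regular closed fiber, so $(\fm_{S,z}/\fm_{S,z}^2)\otimes k(y)\to\fm_{X,y}/\fm_{X,y}^2$ is injective. Thus $W\in\fm_{X,y}^2$ if and only if $\sum_i\bar f_i\otimes T_i(y)=0$. For the last assertion, the cokernel of the displayed map has dimension $\edim\cO_{Z,z}$, and $\dim\cO_{S,z}=\dim\cO_{Z,z}+r$.
\end{proof}

\section{Global equations for a regular immersion}\label{sec:equations}

In this section we prove Theorems \ref{thm2} and \ref{thm3}. If $Z\subseteq P$ has equations $f_1,\dots,f_c$, then the family $f_i=t_i$ in $P\times\bA^c$ has special fiber $Z$ and is smooth over $P$. We first show that such a family, given over $P_g$, extends over $P$ after a rescaling of the $t_i$.

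\subsection{Extending a deformation from an open set}

\begin{lem}\label{lem:step}
Let $B\into A$ be a regular immersion with ideal $\cI$, and let $g$ be a section of a line bundle $\cN$ on $A$. Assume that over $A_g$ the ideal $\cI$ is generated by $c$ functions whose first Koszul homology vanishes. Then there are an integer $n$, an open subscheme $A'\subseteq\bV((\cN^{n})^{\oplus c})$ containing $A$, and a regular immersion $B'\into A'$ with ideal $\cI'$, such that:
\begin{enumerate}
\item the tautological section $t$ is regular on $B'$, and its zero scheme there is $B$;
\item for $b\in B$, restriction to $A$ gives an isomorphism $\cI'\otimes k(b)\to\cI\otimes k(b)$;
\item the projection $B'\to A$ is a local isomorphism at every point of $B\cap A_g$.
\end{enumerate}
\end{lem}

\begin{proof}
After multiplication by some $g^d$, the given generators extend to sections $f_1,\dots,f_c$ of $\cI\otimes\cN^d$ over $A$. Regard them as a map $f\colon(\cN^{-d})^{\oplus c}\to\cO_A$. The sheaf $\cI/\operatorname{im}f$ and the first Koszul homology of $f$ are coherent and vanish on $A_g$. Choose $a\geq0$ such that $g^a$ annihilates both.

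Set $n=d-2a$ and $V=\bV((\cN^n)^{\oplus c})$, with tautological section $t=(t_1,\dots,t_c)$. Consider the coherent sheaf
\[
\cG=\bigl\{(h,m)\in\cI\oplus(\cN^{a-d})^{\oplus c}\bigm| g^ah=\textstyle\sum_i m_if_i\bigr\}.
\]
Since $a+(a-d)+n=0$, the formula
\[
\varphi(h,m)=h-g^a\textstyle\sum_i m_it_i
\]
defines an $\cO_A$-linear map from $\cG$ to the functions on $V$. Let $\cI'\subseteq\cO_V$ be the ideal generated by its image, and let $B'\subseteq V$ be the corresponding subscheme. We claim that setting $t=0$ gives an isomorphism
\begin{equation}\label{eq:key}
\cI'/(t)\cI'\xra{\ \cong\ }\cI.
\end{equation}

To check this, work over an affine open set $\Spec R\subseteq A$ on which $\cN$ is trivial. Write $I$, $G$ and $I'\subseteq R[t]$ for the modules of sections. The projection $G\to I$ is onto, because $g^aI\subseteq(f_1,\dots,f_c)$. If $e_1,\dots,e_c$ is the standard basis of $R^c$, then $(f_i,g^ae_i)\in G$, so
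\[
F_i:=f_i-g^{2a}t_i\in I'.
\]
Now let $(0,m)$ be in the kernel of $G\to I$. Then $m$ is a Koszul cycle, and so $g^am=\sum_{i<j}b_{ij}(f_ie_j-f_je_i)$ for some $b_{ij}\in R$. Therefore
\[
\varphi(0,m)=-\sum_{i<j}b_{ij}(f_it_j-f_jt_i)=-\sum_{i<j}b_{ij}(F_it_j-F_jt_i)\in(t)I'.
\]
It follows that $\varphi$ induces a surjection $I\to I'/(t)I'$. Its composition with the map $I'/(t)I'\to R$ given by $t=0$ is the inclusion of $I$. This proves \eqref{eq:key}. In particular $B'\cap A=B$ as schemes.

Let $b\in B$, and let $h_1,\dots,h_e$ be a regular sequence generating $\cI_b$. By \eqref{eq:key} and Nakayama's Lemma, it lifts to generators $H_1,\dots,H_e$ of $\cI'_b$. The sequence $t_1,\dots,t_c,H_1,\dots,H_e$ is regular in the local ring $\cO_{V,b}$, and hence so is $H_1,\dots,H_e,t_1,\dots,t_c$. Thus $B'\into V$ is a regular immersion at $b$, and $t$ is regular on $\cO_{B',b}$. The points of $B'$ at which $B'\into V$ is not a regular immersion form a closed set, which therefore misses $A$. Let $A'$ be its complement in $V$, and replace $B'$ by $B'\cap A'$. Then (1) holds, and (2) follows from \eqref{eq:key}.

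If $b\in B\cap A_g$, then the $f_i$ generate $\cI_b$, and so the $F_i$ generate $\cI'_b$. Near $b$, the scheme $B'$ is thus the graph $t_i=f_i/g^{2a}$. This gives (3).
\end{proof}

\subsection{Construction of the ambient scheme}
The following is a more precise form of Theorem \ref{thm2}.

\begin{thm}\label{thm:presentation}
Let $Z\into P$ be a regular immersion and $\Lambda\subseteq\Pic P$ an ample subgroup. There are a nonzero direct sum $\cE$ of members of $\Lambda$, a smooth quasi-affine morphism $S\to P$, and a regular section $s$ of $\cE$ on $S$ whose zero scheme maps isomorphically onto $Z$.
\end{thm}

\begin{proof}
Consider triples $(\cE,A,S)$, where $\cE$ is a finite direct sum of members of $\Lambda$, the scheme $A$ is open in $\bV(\cE)$ and contains $P$, and $S\into A$ is a regular immersion. We require that the tautological section $s$ be regular on $S$ and that its zero scheme $S\cap P$ be $Z$. One such triple is $(0,P,Z)$.

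Call $z\in Z$ \emph{good} for a triple if $S\to P$ is smooth at $z$. Let $\cI$ be the ideal of $S$ in $A$. By the Jacobian criterion \cite[17.12.1]{EGA}, the point $z$ is good if and only if
\begin{equation}\label{eq:jac}
d\colon\cI\otimes k(z)\to\Omega_{A/P}\otimes k(z)
\end{equation}
is injective. The good points form an open subset of $Z$. As $Z$ is Noetherian, we may choose a triple for which this subset is maximal.

Suppose some $z_0\in Z$ is not good. On a neighborhood of $z_0$ in $A$, the ideal $\cI$ is generated by $c$ functions with vanishing first Koszul homology. Since $A\to P$ is quasi-affine, we may take the neighborhood to be $A_g$, where $g$ is a section over $A$ of some $\cN\in\Lambda$. Lemma \ref{lem:step}, applied to $S\into A$, gives a regular immersion $S'\into A'$ with ideal $\cI'$. Here $A'$ is open in $\bV(\cE')$ for $\cE'=\cE\oplus(\cN^n)^{\oplus c}$, and it contains $P$. The section $t$ is regular on $S'$ with zero scheme $S$, and $s$ is regular on $S$ with zero scheme $Z$. Hence $(\cE',A',S')$ is again a triple of the required kind.

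For $z\in Z$ there is a commutative square
\[
\begin{array}{ccc}
\cI'\otimes k(z)&\longrightarrow&\Omega_{A'/P}\otimes k(z)\\
\big\downarrow&&\big\downarrow\\
\cI\otimes k(z)&\longrightarrow&\Omega_{A/P}\otimes k(z),
\end{array}
\]
whose left map is bijective by Lemma \ref{lem:step}(2). By \eqref{eq:jac}, every point that was good remains good. Moreover $S'\to A$ is a local isomorphism at $z_0$ by Lemma \ref{lem:step}(3), and $A\to P$ is smooth, so $z_0$ is now good. This contradicts maximality.

Thus every point of $Z$ is good, and we replace $S$ by the open set on which it is smooth over $P$. If $\cE=0$, we replace $S$ by $\bA^1_S$ and take the coordinate as $s$.
\end{proof}

\begin{cor}\label{cor:equiv}
Let $Z\into P$ be a regular immersion, where $P$ has finite Krull dimension and an ample family of line bundles. Choose $(S,\cE,s)$ as in Theorem \ref{thm:presentation}, and define $X,\cL,W,Y$ as in \S\ref{ss:orlov}. Then $\Phi$ induces an equivalence
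\[
\rDsg(Z\into P)\xra{\ \cong\ }\rDsg(Y\into X).
\]
If $P$ is regular, then so is $X$, and there are equivalences
\[
[MF(X,\cL,W)]\xra{\coker}\Dsg(Y)\xla{\ \Phi\ }\Dsg(Z).
\]
\end{cor}

\begin{proof}
The scheme $S$ has finite Krull dimension and an ample family, and it is regular if $P$ is. On a smooth $P$-scheme, a bounded complex of coherent sheaves is perfect if and only if it has finite flat dimension over $P$ \cite[Expos\'e III]{SGA6}. Hence $\rDsg(Z\into P)=\rDsg(Z\into S)$. If $S$ is regular, then $W$ is a regular section, since $s$ vanishes identically on no component of $S$. Now apply Theorems \ref{thm:orlov} and \ref{thm:coker}.
\end{proof}

\subsection{The number of equations}

\begin{proof}[Proof of Theorem \ref{thm3}]
Embed $Z$ as a closed subscheme of an open set $P$ in a projective space. Apply Theorem \ref{thm:presentation} to the subgroup generated by $\cO(1)$, obtaining $(S_0,\cE,s)$. For a sufficiently negative power $\cN$ of $\cO(1)$ there is a surjection $\cN^{\oplus m}\to\cE$ with $m\geq r$. Let $S_1\to S_0$ be the scheme of liftings of $s$ to $\cN^{\oplus m}$, and let $(f_1,\dots,f_m)$ be the universal lifting. Locally on $S_0$ the surjection splits; there $S_1$ is an affine space over $S_0$, and the lifting consists of $s$ and the coordinates. So $S_1$ is smooth and quasi-projective, and $(f_1,\dots,f_m)$ is a regular section with zero scheme $Z$.

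Let $Y\subseteq S_1\times\bP^{m-1}$ be the associated hypersurface. By Lemma \ref{lem:sing}, the closed set $\Sing Y$ has fiber $\bP^{c(z)-1}_{k(z)}$ over $z\in Z$, and so it has dimension $r-1$. As the field is infinite, some linear subspace of codimension $r$ in $\bP^{m-1}$ misses the image of $\Sing Y$. After a linear change of the $f_i$, this subspace is $T_1=\dots=T_r=0$. By Lemma \ref{lem:sing} again, $f_{r+1},\dots,f_m$ are then linearly independent in $\fm_{S_1,z}/\fm_{S_1,z}^2$ for every $z\in Z$. Their zero scheme is therefore regular along $Z$. Let $S$ be its regular locus, which is open, and is smooth because the field is perfect. The section $(f_1,\dots,f_r)$ is regular on $S$ and cuts out $Z$. The equivalence follows from Theorems \ref{thm:coker} and \ref{thm:orlov}.

Now suppose $Z$ is projective and the characteristic is zero. By Hironaka's theorem, $S$ is dense and open in a smooth projective scheme $\bar S$. Extend $\cN$ to $\bar S$, and twist it by a divisor supported on the boundary so that the $f_i$ extend. Since $Z$ is closed in $\bar S$, the $f_i$ generate an ideal $\cI_Z\cK$, where $\cK$ defines a subscheme of the boundary. After further blowing up over the boundary, keeping $\bar S$ smooth, we have $\cK=\cO(-E)$ for a divisor $E$. As sections of $\cN(-E)$, the $f_i$ then cut out exactly $Z$.
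\end{proof}

\section{Periodicity and the converse}\label{sec:converse}

Throughout this section $Z$ is arbitrary; it is not assumed to embed in a regular scheme.

\subsection{Growth of Betti numbers}
Fix $z\in Z$. For $M\in\Db(Z)$ set
\[
\beta_i(M)=\dim_{k(z)}\Tor_i^{\cO_{Z,z}}(M_z,k(z)).
\]
If $M$ is perfect, these numbers vanish for $i\gg0$. So two complexes that are isomorphic in $\Dsg(Z)$ have the same $\beta_i$ for $i\gg0$. For $n\geq0$, let $\cC_n\subseteq\Dsg(Z)$ consist of the objects with $\beta_i(M)=O(i^{n-1})$ as $i\to\infty$. For $n=0$ this means $\beta_i(M)=0$ for $i\gg0$.

\begin{lem}\label{lem:growth}
Each $\cC_n$ is a thick subcategory. Moreover:
\begin{enumerate}
\item if $M\leftarrow M'\to M[2]$ are maps in $\Dsg(Z)$ whose cones lie in $\cC_n$, then $M\in\cC_{n+1}$;
\item if the structure sheaf of the reduced subscheme $\overline{\{z\}}$ lies in $\cC_n$, then $\cO_{Z,z}$ is a complete intersection and $c(z)\leq n$.
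\end{enumerate}
\end{lem}

\begin{proof}
Every triangle in $\Dsg(Z)$ is isomorphic to one coming from $\Db(Z)$. Thickness follows from the long exact sequence of $\Tor$ and the additivity of $\beta_i$.

In (1), let $C$ and $C'$ be the cones of the first and second maps. For $i\gg0$,
\[
\beta_i(M)\leq\beta_i(M')+\beta_i(C)\leq\beta_{i-2}(M)+\beta_{i+1}(C')+\beta_i(C).
\]
The last two terms are $O(i^{n-1})$, and eventually zero if $n=0$. Summing gives $\beta_i(M)=O(i^n)$.

In (2) the stalk at $z$ is $k(z)$. By Gulliksen's theorem \cite{Gu80}, a local ring whose residue field has polynomially bounded Betti numbers is a complete intersection. These Betti numbers are then eventually given by a polynomial of degree $c(z)-1$; see \cite[Theorem 8.1.2]{Av}.
\end{proof}

\begin{thm}\label{thm:converse}
Let $W$ be any section of a line bundle $\cL$ on a scheme $X$. Assume $X=X_{g_1}\cup\dots\cup X_{g_m}$, where $g_j$ is a section of a line bundle $\cN_j$ and $\cL$ is trivial on $X_{g_j}$. If the image of a triangulated functor
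\[
F\colon[MF(X,\cL,W)]\to\Dsg(Z)
\]
generates $\Dsg(Z)$ as a thick subcategory, then $Z$ is a local complete intersection and $c(z)\leq m$ for all $z\in Z$.
\end{thm}

\begin{proof}
Fix $z\in Z$. Let $\cM_j$ be the class of matrix factorizations that are contractible at every point of $X_{g_1}\cup\dots\cup X_{g_j}$. We show that $F(\cM_j)\subseteq\cC_{m-j}$ by descending induction on $j$. The objects of $\cM_m$ are zero in $[MF(X,\cL,W)]$, which gives the case $j=m$.

Assume the claim for some $j\geq1$, and let $\bE\in\cM_{j-1}$. Choose a generator of $\cL$ on $X_{g_j}$. After multiplication by some $g_j^n$ it extends to a global section $\sigma$ of $\cL\otimes\cN_j^n$. This gives maps
\[
\bE\xla{\ g_j^n\ }\bE\otimes\cN_j^{-n}\xra{\ \sigma\ }\bE\otimes\cL=\bE[2].
\]
All three objects are in $\cM_{j-1}$, and both maps are isomorphisms over $X_{g_j}$. Hence both cones are in $\cM_j$. By induction and Lemma \ref{lem:growth}(1), we get $F(\bE)\in\cC_{m-j+1}$.

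The case $j=0$ says that the image of $F$ lies in $\cC_m$. So $\cC_m=\Dsg(Z)$, and Lemma \ref{lem:growth}(2) applies.
\end{proof}

\begin{rem}
The bound is attained in \eqref{eq:BW}. There one may take $m=c$, and $c(z)=c$ whenever all the $f_i$ lie in the square of the maximal ideal at $z$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Regular schemes have ample families. So Theorem \ref{thm:presentation} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(4) is clear. In (2) we may assume the bundle has positive rank, as at the end of the proof of Theorem \ref{thm:presentation}; then (3) follows from Theorems \ref{thm:coker} and \ref{thm:orlov}. If $X$ has an ample family, it has a finite cover as in Theorem \ref{thm:converse}. This gives (4)$\Rightarrow$(1).
\end{proof}

\subsection{A ring without a matrix factorization model}
The next example proves Theorem \ref{thm4}.

\begin{ex}
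Let $k$ be a field and let $p_0,p_1,\dots$ be distinct primes. For $n\geq1$ set
\[
B_n=k[x_0,\dots,x_n]/(x_1^{p_1}-x_0^{p_0},\dots,x_n^{p_n}-x_0^{p_0}),
\]
and let $\fm_n=(x_0,\dots,x_n)$. The ring $B_n$ is free of rank $p_1\cdots p_n$ over $k[x_0]$. Map it to $k[u]$ by $x_j\mapsto u^{p_0\cdots p_n/p_j}$. The exponents have no common factor, so the image has fraction field $k(u)$, which has degree $p_1\cdots p_n$ over $k(x_0)$. Hence the map is injective. Thus $B_n$ is a one-dimensional domain, and at $\fm_n$ it is a complete intersection of codimension $n$. The same is true after any extension of $k$.

Let $B$ be the tensor product over $k$ of all the $B_n$, and let $R$ be its localization at the complement of $\bigcup_n\fm_nB$. This construction is due to Hochster. For finitely generated, geometrically integral $k$-algebras $B_n$ and nonzero ideals $\fm_n$ with $B_n/\fm_n=k$, it is shown in \cite[Proposition 1]{Ho} that $R$ is a Noetherian domain, that its maximal ideals are the $\fm_nR$, and that $R_{\fm_nR}$ is the localization of $K_n\otimes_kB_n$ at the extension of $\fm_n$, for some field $K_n\supseteq k$.

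So $\Spec R$ is a one-dimensional local complete intersection on which $c(z)$ is unbounded. By Theorem \ref{thm:converse} it does not satisfy condition (4) of Theorem \ref{thm1}. Hence it satisfies neither (2) nor (3).
\end{ex}

\subsection{Periodic objects in quotients}

\begin{proof}[Proof of Theorem \ref{thm5}]
Suppose first that $\cO_{Z,z}$ is not a complete intersection, and let $\cC=\bigcup_n\cC_n$. By Lemma \ref{lem:growth}(2), the quotient $\Dsg(Z)/\cC$ is nonzero. An isomorphism $M\cong M[2]$ in the quotient is represented by maps $M\leftarrow M'\to M[2]$ whose cones lie in $\cC$. Then $M\in\cC$ by Lemma \ref{lem:growth}(1), so $M$ is zero in the quotient.

Conversely, suppose $Z$ is a local complete intersection. Let $\cT$ be a Verdier quotient of $\Dsg(Z)$ in which $M\cong M[2]$ implies $M=0$, and let $q\colon\Db(Z)\to\cT$ be the projection. We prove, by Noetherian induction on a closed set $C\subseteq Z$, that $q$ vanishes on the category $\Db_C(Z)$ of complexes with cohomology supported in $C$. The case $C=Z$ gives $\cT=0$.

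Let $z$ be the generic point of a component of $C$, and let $R$ be the completion of $\cO_{Z,z}$. Write $\Db_{\mathrm{fl}}(R)\subseteq\Db(R)$ for the complexes with cohomology of finite length. The functor $M\mapsto M_z\otimes R$ identifies $\Db_{\mathrm{fl}}(R)$ with the Verdier quotient of $\Db_C(Z)$ by the complexes that are exact at $z$. Indeed, by the Artin--Rees Lemma, $\Db_C(Z)$ is the bounded derived category of coherent sheaves supported in $C$, and $\Db_{\mathrm{fl}}(R)$ is that of $R$-modules of finite length; see \cite[\S1.15]{Ke}. The second abelian category is the Serre quotient of the first by the sheaves that vanish at $z$, and bounded derived categories take Serre quotients to Verdier quotients \cite[Theorem 3.2]{Mi}.

An object of $\Db_C(Z)$ that is exact at $z$ is supported on a proper closed subset of $C$. By induction, $q$ therefore induces a functor $\bar q\colon\Db_{\mathrm{fl}}(R)\to\cT$. There is a perfect complex on $Z$ with support $C$ \cite[Lemma 3.4]{Th}, so $\bar q$ kills a nonzero perfect object of $\Db_{\mathrm{fl}}(R)$. Any one such object generates all the others as a thick subcategory, by the theorem of Hopkins and Neeman \cite{Ne92}. So $\bar q$ kills all of them.

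Write $R=Q/(f_1,\dots,f_c)$ with $Q$ regular local and $f_1,\dots,f_c$ a regular sequence. Let $\chi_1,\dots,\chi_c\colon\mathrm{id}\to[2]$ be the Eisenbud operators on $\Db(R)$; see \cite{Ei} or \cite[\S4.1]{BW}. Put $K_0=k(z)$, and let $K_j$ be the cone of $\chi_j\colon K_{j-1}\to K_{j-1}[2]$. The graded module $\Ext_R^*(K_c,k(z))$ is finitely generated over $k(z)[\chi_1,\dots,\chi_c]$ by \cite{Gu74}; see \cite[\S3.2]{BW} for complexes. By construction each $\chi_j$ acts nilpotently on it. It is therefore bounded, so $K_c$ is perfect and $\bar q(K_c)=0$. If $\bar q(K_j)=0$, then $\bar q(K_{j-1})\cong\bar q(K_{j-1})[2]$, and hence $\bar q(K_{j-1})=0$. We conclude that $\bar q(k(z))=0$. Since $k(z)$ generates $\Db_{\mathrm{fl}}(R)$, this completes the induction.

The assertion about equivalences of singularity categories is now immediate. Finally, $M\in\Db(Z)$ is perfect if and only if, for each $N\in\Db(Z)$, one has $\Hom(M,N[i])=0$ for $i\gg0$; compare \cite[Proposition 1.11]{Or}. The condition is necessary because $Z$ has finite cohomological dimension, and taking $N$ to be the residue fields at closed points shows it is sufficient. So an equivalence of bounded derived categories induces one of singularity categories.
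\end{proof}

\section{Supports and thick subcategories}\label{sec:support}

Let $Z$ be a local complete intersection that is a closed subscheme of a regular scheme, and fix $S$, $Y$ and $\Phi$ as in Corollary \ref{cor:equiv}. By Lemma \ref{lem:sing}, the fiber of $\Sing Y$ over $z\in Z$ is $\bP^{c(z)-1}_{k(z)}$.

\begin{defn}
The \emph{stable support} of $M\in\Dsg(Z)$ is
\[
V(M)=\{\,y\in Y\mid\Phi(M)_y\text{ is not perfect over }\cO_{Y,y}\,\}.
\]
\end{defn}

This set is closed in $Y$ and contained in $\Sing Y$. In the situation of \eqref{eq:BW} it is the stable support set of the pair $(M,M)$; see \cite[\S8.1]{BW}.

\begin{thm}
With this notation:
\begin{enumerate}
\item every closed subset of $Y$ contained in $\Sing Y$ is $V(M)$ for a maximal Cohen--Macaulay sheaf $M$ on $Z$;
\item the assignment $\cT\mapsto\bigcup_{M\in\cT}V(M)$ is a bijection from the thick subcategories of $\Dsg(Z)$ that are stable under tensoring with $\Perf(Z)$ to the specialization closed subsets of $\Sing Y$.
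\end{enumerate}
\end{thm}

\begin{proof}
For (1) we argue as in \cite[\S8.2]{BW}. Give the closed set $C$ its reduced structure. At the generic point of a component of $C$, the stalk of $\cO_C$ is the residue field of a singular local ring. So $\cO_C$ fails to be perfect exactly on $C$. Choose $M$ with $\Phi(M)\cong\cO_C$ in $\Dsg(Y)$. A high syzygy in a locally free resolution of $M$ is maximal Cohen--Macaulay, and it is isomorphic to a shift of $M$ in $\Dsg(Z)$.

For (2), note that $Y$ has only hypersurface singularities. For such a scheme, Stevenson \cite[Theorem 7.7]{St} shows that taking supports gives a bijection from the thick subcategories of $\Dsg(Y)$ stable under $\Perf(Y)$ to the specialization closed subsets of $\Sing Y$. It remains to see that $\Phi$ matches the two stability conditions.

The members of an ample subgroup generate the perfect complexes as a thick subcategory \cite[\S\S1--2]{Ne96}. The image of $\Pic S$ is ample on $Z$, and together with $\cL$ it generates an ample subgroup on $Y$. By Theorem \ref{thm:coker} we have $N\otimes\cL\cong N[2]$ for every $N\in\Dsg(Y)$. So on both sides the condition is stability under $\Pic S$. The functor $\Phi$ commutes with tensoring by line bundles from $S$, by the projection formula.
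\end{proof}

\appendix
\section{Quasi-smooth derived schemes}\label{appendix}

Here we allow the local equations of $Z$ to be arbitrary, provided that their zero locus is taken in the derived sense. Derived schemes are modeled on simplicial commutative rings, and tensor and fiber products are derived. For $h_1,\dots,h_e$ in a ring $R$, write
\[
R\kos(h)=R\otimes_{\mathbb Z[x_1,\dots,x_e]}\mathbb Z,\qquad x_i\mapsto h_i.
\]
Its underlying complex is the Koszul complex. A map from it to an $R$-algebra $D$ amounts to a null-homotopy of each $h_i$ in $D$. A closed immersion is \emph{quasi-smooth} if it has the form $\Spec R\kos(h)\to\Spec R$ locally on the target; see \cite[\S2]{KR}.

\begin{thm}\label{thm:derived}
Let $P$ be a scheme with an ample family of line bundles, and let $Z\to P$ be a quasi-smooth closed immersion of derived schemes.
\begin{enumerate}
\item There are a smooth morphism of schemes $S\to P$ and a section $s$ of a direct sum of line bundles on $S$ whose derived zero locus is equivalent to $Z$ over $P$.
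\item If $P$ is regular, there are a regular scheme $X$ and a regular section $W$ of a line bundle $\cL$, with zero scheme $Y$, such that $[MF(X,\cL,W)]\cong\Dsg(Y)\cong\Dsg(Z)$.
\end{enumerate}
\end{thm}

The explicit ideal of Lemma \ref{lem:step} is replaced by a Milnor patching argument.

\begin{lem}\label{lem:dstep}
Let $B\to A$ be a quasi-smooth closed immersion into a scheme, and let $g$ be a section of a line bundle $\cN$ on $A$. Assume that over $A_g$ the derived scheme $B$ is the derived zero locus of functions $f_1,\dots,f_c$. For $n\gg0$ there is a quasi-smooth closed immersion $B'\to\bV((\cN^{-n})^{\oplus c})$ whose pullback to the zero section is $B\to A$, and such that $B'\to A$ is an isomorphism over $A_g$.
\end{lem}

\begin{proof}
Let $V_n=\bV((\cN^{-n})^{\oplus c})$. Multiplication by $g$ gives affine maps $V_{n+1}\to V_n$, which preserve the zero section and are isomorphisms over $A_g$. Let $V_\infty$ be the limit. Over $A_g$ it is an affine space, with coordinates $\tau_1,\dots,\tau_c$ coming from $V_0$. Over an affine open set $\Spec R\subseteq A$ on which $\cN$ is trivial, its coordinate ring is
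\[
R_\infty=R\times_{R_g}R_g[\tau],
\]
where $R_g[\tau]\to R_g$ sends each $\tau_i$ to $0$.

Let $D$ be the $R$-algebra defining $B$, and put $D'=R_g[\tau]/(f_1-\tau_1,\dots,f_c-\tau_c)$. The hypothesis gives an equivalence $D'\otimes_{R_g[\tau]}R_g\simeq D_g$. Define the $R_\infty$-algebra
\[
D_\infty=D\times_{D_g}D'.
\]
Since $D'\to D_g$ is onto on $\pi_0$, this is also a fiber product of the underlying complexes. It therefore commutes with localization of $R$, and these algebras define a map $B_\infty\to V_\infty$. Over $A_g$ it is the inclusion of the graph of $f$.

We claim that $B_\infty\to V_\infty$ is a quasi-smooth closed immersion and that the natural map $B\to B_\infty\times_{V_\infty}A$ is an equivalence. Both claims are local on $A$, so assume $D=R\kos(h)$. Let $I$, $I'$ and $I_\infty$ be the homotopy fibers of $R\to D$, of $R_g[\tau]\to D'$ and of $R_\infty\to D_\infty$. Then $I_\infty=I\times_{I_g}I'$. As $I_g=I'\otimes_{R_g[\tau]}R_g$, the map $\pi_0I'\to\pi_0I_g$ is onto, and hence so is $\pi_0I_\infty\to\pi_0I$. Thus the $h_i$ lift, together with their null-homotopies, to elements $H_i\in R_\infty$. We obtain a map
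\[
\theta\colon R_\infty\kos(H)\to D_\infty.
\]
It is the fiber product of the three maps
\[
R\kos(h)\to D,\qquad R_g\kos(h)\to D_g,\qquad R_g[\tau]\kos(H)\to D'
\]
obtained by extending scalars. The first two are equivalences. The third is a map of perfect $R_g[\tau]$-complexes whose base change along $\tau=0$ is the second. So it becomes an equivalence after inverting some $u\in1+(\tau)R_g[\tau]$. This $u$ defines an element of $R_\infty$ with image $1$ in $R$, and thus $\theta$ also becomes an equivalence after inverting $u$. The open set $\{u\neq0\}$ contains the zero section. Together with $\{g\neq0\}$ it covers $\Spec R_\infty$, because $u-1\in gR_\infty$. Both claims follow.

Finally we apply the usual limit argument. An algebra $R\kos(h)$ is defined by finitely many elements, and it is a compact $R$-algebra. So over a filtered colimit of rings such algebras, equivalences between them, and higher homotopies all come from a finite stage. Gluing along a finite affine cover is a finite limit of spaces, and so commutes with filtered colimits. Hence $B_\infty\to V_\infty$ is the pullback of a quasi-smooth closed immersion $B'\to V_n$ for $n\gg0$. It has the stated properties, because $V_\infty\to V_n$ preserves the zero section and is an isomorphism over $A_g$.
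\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
For (1), consider quasi-smooth closed immersions $S\to A=\bV(\cE)$ whose pullback to the zero section is $Z\to P$, where $\cE$ is a direct sum of line bundles on $P$. The choice $\cE=0$ gives one. The cotangent complex of $S\to P$ is the cone of the map from the conormal bundle of $S\to A$ to $\Omega_{A/P}|_S$. So $S\to P$ is smooth at $z\in Z$ if and only if this map is injective on the fiber at $z$. Choose $S$ so that the open set of such $z$ is maximal.

If $z_0\in Z$ is outside this set, apply Lemma \ref{lem:dstep} to $S\to A$ and a small neighborhood $A_g$ of $z_0$, with $\cN$ pulled back from $P$. The resulting $S'$ is smooth over $P$ at $z_0$. Conormal bundles commute with pullback, so the square in the proof of Theorem \ref{thm:presentation} shows that $S'$ is smooth over $P$ at each point of $Z$ where $S$ was. This contradicts maximality. Hence $S\to P$ is smooth on a neighborhood of $Z$. That neighborhood is an ordinary scheme, and $Z$ is the derived zero locus of the tautological section on it.

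For (2), replace $S$ by $\bA^1_S$ and append the coordinate to $s$, so that $s$ vanishes identically on no component of $S$. Use the notation of \S\ref{ss:orlov}. Then $W$ is a regular section, and Theorem \ref{thm:coker} gives the first equivalence.

For the second we use Jiang's theorem \cite[\S7]{Ji}, applied to the complex $\cO_S\xra{s}\cE$. Writing $\D$ for quasi-coherent derived categories, it says that $\Phi=i_*p^*$ and the functors $\rho^*(-)\otimes\cL^j$, for $1\leq j\leq r-1$, are fully faithful and give a semiorthogonal decomposition
\[
\D(Y)=\bigl\langle\Phi\D(Z),\ \rho^*\D(S)\otimes\cL,\ \dots,\ \rho^*\D(S)\otimes\cL^{r-1}\bigr\rangle.
\]
The map $p$ is a projective bundle. The map $i$ is a quasi-smooth closed immersion, so $i^!$ agrees with $i^*$ up to a twist and a shift. Hence $\Phi$ and its right adjoint $p_*i^!$ preserve both bounded coherent complexes and perfect complexes. The adjunction descends to singularity categories with invertible unit, and so $\Phi\colon\Dsg(Z)\to\Dsg(Y)$ is fully faithful.

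Given $N\in\Db(Y)$, replace $N$ successively, for $j=r-1,\dots,1$, by the cone of the counit
\[
\rho^*\rho_*(N\otimes\cL^{-j})\otimes\cL^j\to N.
\]
The source is perfect, as $\rho$ is proper and $S$ is regular. So this does not change $N$ in $\Dsg(Y)$. The final complex is bounded coherent and lies in $\Phi\D(Z)$; applying $p_*i^!$ shows that it lies in $\Phi\Db(Z)$. Thus $\Phi$ is essentially surjective.
\end{proof}

\end{document}
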